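\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Integral formulas for the eigenfunctions\\ of the linearized Painlev\'e-2 problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearized Painlev\'e-2 equation is the zero-frequency part of a fourth-order spectral problem, the Bogoliubov--de Gennes system. We represent all solutions of this system with nonzero frequency by Fourier integrals of squared solutions of the auxiliary linear system, and express their Wronskians through the Stokes coefficients. At zero frequency we obtain a fundamental system for the linearized Painlev\'e-2 equation along every solution and for every value of the parameter. For the Hastings--McLeod transcendent we prove that the eigenfunctions are complete and obey an Airy--Bessel connection formula. In particular, the reflection phase shift vanishes at all frequencies, as had been observed numerically.
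\end{abstract}

\section{Introduction}

Let $u$ be a solution of the Painlev\'e-2 equation
\begin{equation}\label{P2}
u''=2u^3+xu .
\end{equation}
The subject of this paper is the spectral problem
\begin{equation}\label{BdG}
L_+v=\omega y,\quad L_-y=\omega v,\qquad
L_+=-\partial_x^2+x+6u^2,\quad L_-=-\partial_x^2+x+2u^2 .
\end{equation}
At $\omega=0$ its first equation is the linearization of (\ref{P2}). For general $\omega$ it describes the normal modes of
\begin{equation}\label{flow}
v_t=L_-y,\qquad y_t=-L_+v ,
\end{equation}
which is the Gross--Pitaevskii equation $iq_t=-q_{xx}+xq+2|q|^2q$ linearized by setting $q=u+v+iy$. If $u$ is the Hastings--McLeod solution \cite{HM}, then (\ref{BdG}) is the Bogoliubov--de Gennes system at the edge of a Bose--Einstein condensate.

Kiselev \cite{K21} wrote a solution of $L_+v=0$ and a solution of $L_-y=0$ as integrals of squared solutions of the Flaschka--Newell system \cite{FN80}. In \cite{K26a,K26b} he put the construction in terms of rapid-decay cycles and extended it to Painlev\'e-4 and to Painlev\'e-2 with a parameter. These papers treat zero frequency only. Linear independence of the integrals is not proved there; in \cite{K26a,K26b} it is tested numerically for particular data.

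For $\omega\ne0$ and the Hastings--McLeod solution, (\ref{BdG}) was studied numerically by Diallo and Henkel \cite{DH}. Deep inside the condensate the system reduces approximately to Bessel's equation, and a mode is characterized by its phase shift $\delta(\omega)$ relative to the regular Bessel solution. Henkel \cite{H} found that $\delta(\omega)$ vanishes within numerical accuracy, and that this is a special feature of the linear potential. We know of no earlier proof.

We establish three results.
\begin{enumerate}
\item For every solution $u$ and every complex $\omega\neq0$, integrals of squared solutions with the weight $e^{2i\omega\lambda}$ give \emph{all} solutions of (\ref{BdG}), with explicit Wronskians (Theorem \ref{thW}). At $\omega=0$ they give all solutions of the linearized Painlev\'e-2 equation, with no exceptional monodromy data (Theorem \ref{thZero}).
\item For the Hastings--McLeod solution and real $\omega$ there is, up to a factor, exactly one solution $(V,Y)$ of at most polynomial growth. It satisfies
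\begin{align*}
Y&=\Ai(x-\omega)+\Ai(x+\omega)+O(e^{-x^{3/2}}), && x\to+\infty,\\
Y&=2u\,J_0(2\omega u)+O(|x|^{-1/4}), && x\to-\infty .
\end{align*}
Hence $\delta\equiv0$ (Theorem \ref{thConn}).
\item These modes are complete and diagonalize (\ref{flow}) in the energy space. This gives an explicit propagator and the exact rate of local decay (Theorem \ref{thCompl}).
\end{enumerate}

Several ideas come from earlier work. For $q=r$, the identities (\ref{key}) below are those of \cite{K21}. Rapid-decay cycles go back to \cite{BE} and were applied to this problem in \cite{K26a,K26b}. Our Wronskian formula is a period relation of the type found in \cite{CM}; at $\omega=0$ it reflects the symplectic nature of the monodromy map \cite{FN82,B}. The weight $e^{2i\omega\lambda}$ is suggested by the observation of Chen and Liu \cite{CL} that a linear potential makes the spectral parameter drift uniformly in time. The contour argument for completeness adapts that of Kaup \cite{Kaup} for decaying potentials.

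Section \ref{secInt} constructs the integrals, and Section \ref{secW} computes their Wronskians. Section \ref{secZero} deals with zero frequency. The connection formula is derived in Section \ref{secHM}, and completeness in Section \ref{secVar}. Each of these sections ends with the statement proved in it.

\section{Integral formulas for the linearized system}\label{secInt}

To include the parameter of the Painlev\'e equation we work with the system
\begin{equation}\label{qr}
q''=xq+2q^2r,\qquad r''=xr+2qr^2
\end{equation}
in a simply connected domain without poles. It contains (\ref{P2}) as the case $q=r=u$. The quantity $\nu=q'r-qr'$ is constant. Where $q\neq0$, the function $w=q'/q$ satisfies $w'+w^2=x+2qr$ and $(qr)'=2wqr-\nu$. Therefore
\begin{equation}\label{Pw}
w''=2w^3-2xw+1-2\nu .
\end{equation}
The scaling $w(x)=\epsilon u(\epsilon x)$, $\epsilon^3=-2$, turns (\ref{Pw}) into the general equation $u''=2u^3+xu+\nu-\frac12$. Every solution of (\ref{Pw}) arises in this way: take $q=\exp\int w$ and $r=(w'+w^2-x)/(2q)$.

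System (\ref{qr}) is the compatibility condition of the auxiliary equations $z_x=Uz$, $z_\lambda=Az$, where
\[
U=\begin{pmatrix}-i\lambda&q\\ r&i\lambda\end{pmatrix},\qquad
A=\begin{pmatrix}-i(4\lambda^2+x+2qr)&4\lambda q+2iq'\\ 4\lambda r-2ir'&i(4\lambda^2+x+2qr)\end{pmatrix}.
\]
Their joint column solutions are entire in $\lambda$ and form a two-dimensional space $Z$. Put
\[
\Omega=\tfrac43\lambda^3+x\lambda,\qquad \theta_k=(2k-1)\pi/6,\quad k\in\mathbb Z .
\]
We use the following standard facts \cite{FN80,JM,FIKN}. There are unique columns $\psi_k\in Z$ such that
\begin{equation}\label{asy}
\begin{aligned}
\psi_k&=\begin{pmatrix}1+O(\lambda^{-1})\\ \frac{ir}{2\lambda}+O(\lambda^{-2})\end{pmatrix}\lambda^{-\nu}e^{-i\Omega},&& k\text{ even},\\
\psi_k&=\begin{pmatrix}\frac{q}{2i\lambda}+O(\lambda^{-2})\\ 1+O(\lambda^{-1})\end{pmatrix}\lambda^{\nu}e^{i\Omega},&& k\text{ odd},
\end{aligned}
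\end{equation}
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda-\theta_k|<\pi/2$, locally uniformly in $x$. Up to a factor, $\psi_k$ is the only element of $Z$ that decays in the direction $\theta_k$. The Stokes coefficients $s_k$ are the constants in
\begin{equation}\label{stokes}
\psi_{k+1}=\psi_{k-1}+s_k\psi_k,\qquad \det(\psi_k,\psi_{k+1})=(-1)^k .
\end{equation}
The column $\psi_{k+6}$ is a multiple of $\psi_k$, and the factors for $k$ and $k+1$ are reciprocal.

Define the product of two columns as the triple
\[
z\tilde z=(f,g,h)=\bigl(z_1\tilde z_1,\ z_2\tilde z_2,\ \tfrac12(z_1\tilde z_2+z_2\tilde z_1)\bigr).
\]
Products of elements of $Z$ span a three-dimensional space $S$. On triples we use the nondegenerate bilinear form
\[
\langle m,\tilde m\rangle=f\tilde g+g\tilde f-2h\tilde h .
\]
It satisfies
\begin{equation}\label{form}
\langle z^2,\tilde z^2\rangle=\det(z,\tilde z)^2,\qquad \langle z^2,z\tilde z\rangle=0,\qquad
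\langle z\tilde z,z\tilde z\rangle=-\tfrac12\det(z,\tilde z)^2 ,
\end{equation}
so on $S$ it depends on neither $\lambda$ nor $x$. The products $n_k=\psi_k\psi_{k+1}$ satisfy
\begin{equation}\label{nk}
n_{k+6}=n_k,\qquad n_k-n_{k-1}=s_k\psi_k^2 ,
\end{equation}
and $n_k$ is bounded in a sector around the direction $k\pi/3$.

For $(f,g,h)\in S$ the auxiliary equations give
\begin{equation}\label{sym}
\begin{aligned}
f_x&=-2i\lambda f+2qh,& g_x&=2i\lambda g+2rh,& h_x&=rf+qg,\\
f_\lambda&=2A_{11}f+2A_{12}h,& g_\lambda&=-2A_{11}g+2A_{21}h,& h_\lambda&=A_{21}f+A_{12}g .
\end{aligned}
\end{equation}
Differentiating the first line in $x$ and comparing with the second, we find
\begin{equation}\label{key}
\begin{aligned}
-f_{xx}+(x+4qr)f+2q^2g&=\tfrac i2f_\lambda,\\
-g_{xx}+(x+4qr)g+2r^2f&=-\tfrac i2g_\lambda .
\end{aligned}
\end{equation}
The coefficients here do not contain $\lambda$. A Fourier transform in $\lambda$ therefore leads to the system
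\begin{equation}\label{ab}
\begin{aligned}
-a''+(x+4qr)a+2q^2b&=\omega a,\\
-b''+(x+4qr)b+2r^2a&=-\omega b .
\end{aligned}
\end{equation}
For $q=r=u$ this is (\ref{BdG}) with $v=a+b$ and $y=a-b$.

We now choose the paths. To each direction $\theta=\theta_k$, $k=1,\dots,6$, attach an element $m_\theta=c_k\psi_k^2$ with $c_k\in\C$. If $\omega\neq0$, fix $j\in\{1,\dots,6\}$ with $\Im(\omega e^{ij\pi/3})>0$, and attach $m_\theta=c_0n_j$ to the seventh direction $\theta=j\pi/3$. We call $\Gamma=(m_\theta)$ an \emph{$\omega$-cycle} if $\sum_\theta m_\theta=0$. For a cycle with $m_\theta=(f_\theta,g_\theta,h_\theta)$ put
\begin{equation}\label{int}
(a_\Gamma,b_\Gamma)=\sum_\theta\int_0^{\infty e^{i\theta}}(f_\theta,g_\theta)\,e^{2i\omega\lambda}\,d\lambda .
\end{equation}
Each integrand decays at least exponentially in a sector around its ray, locally uniformly in $x$. So we may differentiate under the integral sign, use (\ref{key}) and integrate by parts. The boundary terms at $\lambda=0$ cancel because $\sum m_\theta=0$. The same condition and Cauchy's theorem allow us to move the vertex of the rays.

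\begin{proposition}
For every $\omega$-cycle, (\ref{int}) is a solution of (\ref{ab}). It does not change if all the rays are translated to another common vertex.
\end{proposition}

\section{Formula for the Wronskians}\label{secW}

Let $(a,b)$ and $(\tilde a,\tilde b)$ solve (\ref{ab}) with frequencies $\omega$ and $-\omega$. Then
\[
W=a\tilde b'-a'\tilde b+b\tilde a'-b'\tilde a
\]
is independent of $x$. We compute it for an $\omega$-cycle $\Gamma=(m_\theta)$ and a $(-\omega)$-cycle $\tilde\Gamma=(\tilde m_{\tilde\theta})$. If $\omega\ne0$, the seventh direction of $\tilde\Gamma$ is taken opposite to that of $\Gamma$. All angles are taken in $(0,2\pi]$.

\paragraph{The integrand is a divergence.}
Let $z,\tilde z\in Z$ be evaluated at $\lambda$ and $\mu$ respectively, and put
\[
D=z_1\tilde z_2-z_2\tilde z_1,\qquad
E=-i(\lambda+\mu)(z_1\tilde z_2+z_2\tilde z_1)+qz_2\tilde z_2-rz_1\tilde z_1 .
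\]
Since $A$ is traceless,
\[
(\partial_\lambda+\partial_\mu)D=\det\bigl((A(\lambda)-A(\mu))z,\tilde z\bigr)=4(\lambda-\mu)E .
\]
For $m=z^2$ and $\tilde m=\tilde z^2$, equations (\ref{sym}) give
\begin{align*}
\mathcal W&:=f\tilde g_x-f_x\tilde g+g\tilde f_x-g_x\tilde f\\
&=2i(\lambda+\mu)(f\tilde g-g\tilde f)+2r(f\tilde h-h\tilde f)+2q(g\tilde h-h\tilde g)=-2DE .
\end{align*}
Squares span $S$. Hence for all $m,\tilde m\in S$
\[
\mathcal W=-\frac14(\partial_\lambda+\partial_\mu)\frac{\langle m(\lambda),\tilde m(\mu)\rangle}{\lambda-\mu}.
\]
The operator $\partial_\lambda+\partial_\mu$ annihilates $e^{2i\omega(\lambda-\mu)}$, so
\begin{equation}\label{exact}
e^{2i\omega(\lambda-\mu)}\mathcal W\,d\lambda\wedge d\mu=\tfrac14\,d\Theta,\qquad
\Theta=e^{2i\omega(\lambda-\mu)}\langle m(\lambda),\tilde m(\mu)\rangle\,d\log(\lambda-\mu).
\end{equation}

\paragraph{Contribution of the crossings.}
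Move the vertex of $\tilde\Gamma$ to $e^{i\pi/12}$. Then $W$ is the sum over $\theta,\tilde\theta$ of the integrals of (\ref{exact}) over the quadrants
\[
\lambda=se^{i\theta},\qquad \mu=e^{i\pi/12}+te^{i\tilde\theta},\qquad s,t\ge0 .
\]
Apply Stokes' theorem in each quadrant. There is no contribution from infinity. The edges $s=0$ cancel after summation over $\theta$, and the edges $t=0$ cancel after summation over $\tilde\theta$.

The form $\Theta$ is singular only where the two rays cross, which happens at an interior point of the quadrant. The map $(s,t)\mapsto\lambda-\mu$ has Jacobian $-\sin(\tilde\theta-\theta)$. A crossing therefore contributes $2\pi i\,\sgn\sin(\tilde\theta-\theta)\,\langle m_\theta,\tilde m_{\tilde\theta}\rangle$ to $\iint d\Theta$.

The rays cross in two cases: $\theta<\tilde\theta<13\pi/12$, with sign $+1$, and $13\pi/12<\tilde\theta<\theta$, with sign $-1$. For $\theta\ne\tilde\theta$ the signed number of crossings thus equals
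\[
\mathbf 1_{\theta<\tilde\theta}-\mathbf 1_{\tilde\theta>13\pi/12}.
\]
We may use this expression for $\theta=\tilde\theta$ as well, because $\langle\psi_k^2,\psi_k^2\rangle=0$. Its second term disappears after summation over $\theta$. We arrive at
\begin{equation}\label{Wformula}
W(\Gamma,\tilde\Gamma)=\frac{\pi i}{2}\sum_{\theta<\tilde\theta}\langle m_\theta,\tilde m_{\tilde\theta}\rangle .
\end{equation}

\paragraph{Nondegeneracy.}
Suppose that $W(\Gamma,\tilde\Gamma)=0$ for all $\tilde\Gamma$. The sum in (\ref{Wformula}) is a linear function of the coefficients $\tilde c_k$ which vanishes whenever $\sum\tilde m_{\tilde\theta}=0$. Hence it equals $-\langle N_0,\sum\tilde m_{\tilde\theta}\rangle$ for some $N_0\in S$. Put
\[
N(\tilde\theta)=N_0+\sum_{\theta<\tilde\theta}m_\theta .
\]
Since $\Gamma$ is a cycle, $N$ is a piecewise constant function on the circle with jumps $m_\theta$. By the choice of $N_0$, it is orthogonal to $\psi_k^2$ on both sides of $\theta_k$. If $\omega\neq0$, it is also orthogonal to $n_{j+3}$ in the direction $(j+3)\pi/3$.

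On an arc $(\theta_k,\theta_{k+1})$ that does not contain the seventh direction of $\Gamma$, formulas (\ref{form}) force $N=t_kn_k$. By (\ref{nk}), the jump between two adjacent arcs of this kind is
\[
(t_k-t_{k-1})n_{k-1}+t_ks_k\psi_k^2=c_k\psi_k^2 .
\]
So $t_k=t_{k-1}$ and $c_k=t_ks_k$. For $\omega=0$ this shows that $(c_1,\dots,c_6)$ is a multiple of $(s_1,\dots,s_6)$.

For $\omega\neq0$ we have $t_{j+3}=0$, because $\langle n_{j+3},n_{j+3}\rangle=-\frac12$. Then $N=0$ on five consecutive arcs, and $\Gamma$ contains only multiples of $\psi_j^2$, $n_j$ and $\psi_{j+1}^2$. These three elements form a basis of $S$, so $\Gamma=0$. The same basis shows that the space of $\omega$-cycles has dimension $7-3=4$, which is the order of (\ref{ab}). We have proved the following.

\begin{theorem}\label{thW}
For every solution of (\ref{qr}) and every $\omega\in\C$, the Wronskians of the integrals (\ref{int}) are given by (\ref{Wformula}). By (\ref{stokes}) and (\ref{form}), they are polynomials in the Stokes coefficients and the coefficients of the cycles. If $\omega\neq0$, every solution of (\ref{ab}) has the form (\ref{int}) for exactly one $\omega$-cycle.
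\end{theorem}

\section{Fundamental system for the linearized Painlev\'e-2 equation}\label{secZero}

\paragraph{Arbitrary parameter.}
At $\omega=0$, system (\ref{ab}) is the linearization of (\ref{qr}), with $a=\delta q$ and $b=\delta r$. From (\ref{sym}),
\[
rf_x-r'f+q'g-qg_x=-\tfrac i2h_\lambda .
\]
Integration over a cycle gives $\delta\nu=0$. Consequently $\delta w=(a_\Gamma/q)'$ solves the linearization of (\ref{Pw}) at fixed $\nu$.

Put $p=qr$. Substituting $q'=wq$, $r=p/q$ and $r'=(wp-\nu)/q$, we get
\[
dq\wedge dr'+dr\wedge dq'=dp\wedge dw-d\log q\wedge d\nu .
\]
On two variations the left side equals $W$. Since $\delta w'=2\delta p-2w\,\delta w$, it follows that
\begin{equation}\label{Ww}
\delta w\,\delta\tilde w'-\delta w'\,\delta\tilde w=-2W(\Gamma,\tilde\Gamma).
\end{equation}
The space of $0$-cycles has dimension at least three. By Section \ref{secW}, the kernel of $W$ on it has dimension at most one. So (\ref{Ww}) is nonzero for some pair of cycles.

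\paragraph{The case $q=r=u$.}
Let $\sigma_1$ be the matrix that exchanges the two components of a column. The map $z(\lambda)\mapsto\sigma_1z(-\lambda)$ preserves $Z$ and sends $\psi_k$ to $\psi_{k+3}$, so $s_{k+3}=s_k$. Its trace is zero, as one sees at $\lambda=0$. Computing the trace in the basis $\psi_0,\psi_1$ gives the familiar relation $s_1+s_2+s_3+s_1s_2s_3=0$. For $k=1,2,3$ put
\[
I_k(x)=\int_0^{\infty e^{i\theta_k}}(\psi_{k,1}^2+\psi_{k,2}^2)\,d\lambda,\qquad
d_k=(\psi_{k,1}^2-\psi_{k,2}^2)\big|_{\lambda=0}=\det(\psi_k,\psi_{k+3}).
\]
By (\ref{stokes}),
\[
d=\bigl(-1-s_2s_3,\ \ 1+s_1s_3,\ \ -1-s_1s_2\bigr),\qquad d_1+d_3-s_2^2d_2=-2 .
\]
In particular $d\neq0$.

Let $c\in\C^3$ satisfy $c\cdot d=0$, and set $c_{k+3}=-c_k$. At $\lambda=0$ we have $\psi_k^2-\psi_{k+3}^2=(d_k,-d_k,0)$, so these coefficients define a cycle. Its integral is $a=b=v_c$, where $v_c=c_1I_1+c_2I_2+c_3I_3$.

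Put $G_{jk}=\det(\psi_j,\psi_k)^2$. Then $G_{12}=G_{23}=1$ and $G_{13}=s_2^2$. Evaluation at $\lambda=0$ gives $G_{j,k+3}=G_{jk}+d_jd_k$. For two vectors $c,\tilde c$ as above, $c\times\tilde c=\gamma d$ with some $\gamma\in\C$. The sum in (\ref{Wformula}) is then
\begin{align*}
2\sum_{j<k\le3}c_j\tilde c_kG_{jk}-\sum_{j,k\le3}c_j\tilde c_kG_{j,k+3}
&=\sum_{j<k\le3}(c_j\tilde c_k-c_k\tilde c_j)G_{jk}\\
&=\gamma(d_3+d_1-s_2^2d_2)=-2\gamma ,
\end{align*}
while $W$ is twice the ordinary Wronskian of $v_c$ and $v_{\tilde c}$.

\begin{theorem}\label{thZero}
(i) For every $\nu$ and every solution $w$ of (\ref{Pw}), the functions $(a_\Gamma/q)'$, with $\Gamma$ a $0$-cycle, exhaust the solutions of $\delta w''=(6w^2-2x)\delta w$. Their Wronskians are given by (\ref{Ww}).

(ii) For every solution $u$ of (\ref{P2}), the map $c\mapsto v_c$ is an isomorphism from the plane $c\cdot d=0$ onto the space of solutions of $v''=(6u^2+x)v$. If $c\times\tilde c=\gamma d$, then
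\[
v_cv_{\tilde c}'-v_c'v_{\tilde c}=-\frac{\pi i}{2}\,\gamma .
\]
\end{theorem}

\section{Connection formula for the Hastings--McLeod transcendent}\label{secHM}

From now on $q=r=u$ is the Hastings--McLeod solution, and $x$ and $\omega$ are real. We use these known facts \cite{HM,FIKN,CK}. The function $u$ is smooth and positive on $\R$, and $(s_1,s_2,s_3)=(1,0,-1)$. As $x\to+\infty$, $u\sim\Ai$ and $u'\sim\Ai'$. As $x\to-\infty$,
\[
u=\sqrt{-x/2}\,\bigl(1+O(|x|^{-3})\bigr),\qquad u'=O(|x|^{-1/2}).
\]
By (\ref{stokes}) there are only three different columns:
\[
\psi_+=\psi_1=\psi_3,\qquad \psi_-=\psi_0=\psi_4,\qquad \chi=\psi_2=\psi_5=\psi_++\psi_- .
\]
They satisfy $\det(\chi,\psi_\pm)=\pm1$. Uniqueness in (\ref{asy}) gives
\begin{equation}\label{conj}
\psi_-(\lambda)=\sigma_1\psi_+(-\lambda)=\sigma_1\overline{\psi_+(\bar\lambda)} .
\end{equation}

\subsection*{The columns for large $|x|$}

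The usual Volterra equation gives a solution of $z_x=Uz$ of the form
\begin{equation}\label{jost}
e^{i\Omega}\Bigl((0,1)^T+O\bigl(\textstyle\int_x^\infty u\bigr)\Bigr),
\qquad\text{uniformly in }\Im\lambda\ge0,\ x\ge0 .
\end{equation}
For $\Im\lambda>0$ it is holomorphic in $\lambda$. The column $z_\lambda-Az$ solves the same equation in $x$ and is $o(e^{i\lambda x})$ as $x\to+\infty$, so it vanishes. Thus (\ref{jost}) belongs to $Z$, and comparison with (\ref{asy}) shows that it equals $\psi_+$.

Next we show that, for some $c>0$,
\begin{equation}\label{left}
\chi=O\bigl(e^{-c|x|^{3/2}}\bigr)\quad\text{as }x\to-\infty,\text{ locally uniformly in }\lambda .
\end{equation}
With $\tau=(z_1-z_2)/(z_1+z_2)$, the equation $z_x=Uz$ reads
\begin{equation}\label{tau}
\tau'=-2u\tau-i\lambda(1-\tau^2),\qquad (z_1+z_2)'=(u-i\lambda\tau)(z_1+z_2).
\end{equation}
Let $|\lambda|<R$, and choose $x_0$ with $u\ge4R$ on $(-\infty,x_0]$. The map
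\[
\tau\mapsto-i\lambda\int_{-\infty}^xe^{-2\int_s^xu}\,(1-\tau(s)^2)\,ds
\]
is a contraction of the ball $\sup_{x\le x_0}|\tau|\le\frac12$. Its fixed point gives a nonzero solution $z$, holomorphic in $\lambda$, of size $O(\exp(-\frac12\int_x^{x_0}u))$.

The determinant of $z$ and $z_\lambda-Az$ is constant in $x$ and tends to zero at $-\infty$. So $z_\lambda-Az$ is a multiple of $z$, and after multiplication by a function of $\lambda$ we have $z\in Z$. At $\lambda=0$ both $z$ and $\chi$ are proportional to $(1,1)^T$, the latter by (\ref{conj}). Hence $z$ is a constant multiple of $\chi$, which proves (\ref{left}).

Every solution satisfies $(|z_1|^2-|z_2|^2)'=2\Im\lambda\,|z|^2$. For $\Im\lambda>0$ we integrate this from $-\infty$ for $\chi$ and from $+\infty$ for $\psi_+$. It follows that the ratios
\[
\rho_L=\chi_2/\chi_1,\qquad \rho_R=-\psi_{+,1}/\psi_{+,2}
\]
have modulus less than one, and that
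\begin{equation}\label{L2}
2\Im\lambda\int_{-\infty}^x|\chi|^2\le|\chi_1(x)|^2,\qquad
2\Im\lambda\int_x^{\infty}|\psi_+|^2\le|\psi_{+,2}(x)|^2 .
\end{equation}

\subsection*{The mode}

Take the cycle with $c_k=-s_k/\pi$ for $k=1,\dots,6$ and no seventh ray. After deformation of the paths, its integral is
\begin{equation}\label{mode}
\binom ab=\frac1\pi\int_{\R-i\eta}\binom{\psi_{-,1}^2}{\psi_{-,2}^2}e^{2i\omega\lambda}d\lambda
-\frac1\pi\int_{\R+i\eta}\binom{\psi_{+,1}^2}{\psi_{+,2}^2}e^{2i\omega\lambda}d\lambda
\end{equation}
with any $\eta>0$. By (\ref{conj}), $a$ is real and $b(\omega,x)=-a(-\omega,x)$. Put
\[
V=a+b,\qquad Y=a-b .
\]
Then $V$ is odd and $Y$ is even in $\omega$.

For $x\to+\infty$ choose $\eta=\sqrt x/2$. On the line $\lambda=\xi+i\eta$ we have $|e^{2i\Omega}|=\exp(-\frac23x^{3/2}-4\sqrt x\,\xi^2)$. Formula (\ref{jost}) and the Airy integral give, for fixed $\omega$,
\begin{equation}\label{right}
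a=\Ai(x-\omega)+O(e^{-x^{3/2}}),\qquad b=-\Ai(x+\omega)+O(e^{-x^{3/2}}).
\end{equation}

For $x\to-\infty$ we need another representation. Write $\chi\psi_\pm=(f_\pm,g_\pm,h_\pm)$, and note that $\chi\psi_\pm=\psi_\pm^2+\psi_+\psi_-$. Near the real axis apply (\ref{asy}) to the right side of this identity, and elsewhere to the left side. For $x$ in a compact set, $f_\pm$ and $g_\pm$ are then bounded in $\pm\Im\lambda\ge0$, and
\begin{equation}\label{fpm}
(f_\pm,g_\pm)=\frac{u}{2i\lambda}(1,-1)+O(\lambda^{-2}),\qquad \pm\Im\lambda\ge1 .
\end{equation}
The first two components of $\psi_+\psi_-$ are $O(\lambda^{-1})$ in the strip $|\Im\lambda|\le1$. So in (\ref{mode}) with $\eta=1$ we may replace $\psi_\pm^2$ by $\chi\psi_\pm$, taking the integrals as symmetric limits. At $\omega=0$, closing the paths by semicircles gives $a=u$ and $b=-u$. For $\omega\ne0$ one of the two integrals vanishes by Jordan's lemma, and therefore
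\begin{equation}\label{half}
\int_{\R\pm i}(f_\pm,g_\pm)\,e^{2i\omega\lambda}d\lambda=\mp\pi\,(a,b)\,\mathbf 1_{\mp\omega>0}.
\end{equation}
Finally, $\det(\chi,\psi_+)=1$ gives
\begin{equation}\label{fg}
f_+=-\frac{\rho_R}{1+\rho_L\rho_R},\qquad g_+=\frac{\rho_L}{1+\rho_L\rho_R}.
\end{equation}

\subsection*{Asymptotics as $x\to-\infty$}

Let $\lambda=\xi+i$, and let $x$ be large and negative. The constants $C$ below do not depend on $\xi$ or $x$.

Let $\rho(s)$ be a smooth function of polynomial growth with $\Re(u\rho-i\lambda)\ge\frac12$. Denote its residual in the Riccati equation by $\mathcal R=\rho'-2i\lambda\rho-u(1-\rho^2)$. Direct differentiation gives
\[
(\chi_2-\rho\chi_1)'=-(u\rho-i\lambda)(\chi_2-\rho\chi_1)-\mathcal R\chi_1 .
\]
Integrate from $-\infty$, and use the Cauchy--Schwarz inequality and (\ref{L2}). The result is
\begin{equation}\label{compare}
|\rho_L(x)-\rho(x)|^2\le\int_{-\infty}^x|\mathcal R(s)|^2e^{-|x-s|}\,ds .
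\end{equation}
The column $(\psi_{+,2},-\psi_{+,1})^T$, taken at $-x$, solves $z_x=Uz$ with the potential $u(-x)$. So the mirror image of (\ref{compare}) holds for $\rho_R$, with integration over $s>x$. We use two choices of $\rho$.

The first is the root of the Riccati equation with frozen coefficients:
\[
\rho_0=\frac{\kappa+i\lambda}{u}=\frac{u}{\kappa-i\lambda},\qquad \kappa=\sqrt{u^2-\lambda^2},\quad\Re\kappa>0 .
\]
Adding $u^2$ to $(-i\lambda)^2$ does not decrease the real part of the square root, so $\Re(u\rho_0-i\lambda)=\Re\kappa\ge1$. The numbers $\kappa$ and $-i\lambda$ lie in the same quadrant, so $|\rho_0|<1$. The residual is $\mathcal R=u'(1-\rho_0^2)/(2\kappa)$.

Since $u^2$ is Lipschitz on $\R$ and $|\kappa|\ge1$, for all real $s$ we have
\[
|\kappa(x)|^2\le C|\kappa(s)|^2(1+|x-s|).
\]
Also $|u'(s)|\le C(1+|s|)^{-1/2}\le C(1+|x-s|)^{1/2}/u(x)$. Thus (\ref{compare}) yields, at the point $x$,
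\begin{equation}\label{est1}
\Delta:=|\rho_L-\rho_0|+|\rho_R-\rho_0|\le\frac{C}{u|\kappa|}.
\end{equation}

The second choice, for large $|\lambda|$, is $\rho=iu/(2\lambda)+u'/(4\lambda^2)$. It is admissible because $\Re(iu^2/\lambda)\ge0$ and $uu'$ is bounded. Its residual is $u''/(4\lambda^2)+u\rho^2=O((1+|s|)^{3/2}|\lambda|^{-2})$. For $|\xi|\ge u(x)^4$ it differs from $\rho_0$ at the point $x$ by $O(u^3|\lambda|^{-2})$. Hence
\begin{equation}\label{est2}
\Delta\le Cu^3|\lambda|^{-2},\qquad |\xi|\ge u^4 .
\end{equation}

Put $\Lambda=u+|\lambda|$ and $\ell=\min_\pm|\lambda\pm u|\ge1$. Then
\[
|\kappa|^2\ge\frac{\Lambda\ell}{2},\qquad
|1+\rho_0^2|=\frac{2|\kappa|}{|\kappa-i\lambda|}\ge\frac{|\kappa|}{\Lambda},\qquad
\frac{\rho_0}{1+\rho_0^2}=\frac{u}{2\kappa}.
\]
By (\ref{est1}), $\Delta/|1+\rho_0^2|\le C/u$, which is small. So (\ref{fg}) gives
\[
\Bigl|f_++\frac u{2\kappa}\Bigr|+\Bigl|g_+-\frac u{2\kappa}\Bigr|
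\le\frac{C\Delta\Lambda^2}{|\kappa|^2}\le\frac{C\Lambda^{1/2}}{u\,\ell^{3/2}} .
\]
The integral of the last expression over $|\xi|\le2u$ is $O(u^{-1/2})$. Over $2u\le|\xi|\le u^4$ it is $O(u^{-1}\log u)$. For $|\xi|\ge u^4$ we use the middle expression with (\ref{est2}) and get $O(u^{-1})$. The total error in $L^1(\R+i)$ is therefore $O(u^{-1/2})$.

Now let $\omega<0$, so that $|e^{2i\omega\lambda}|=e^{2|\omega|}$ on $\R+i$. Contracting the path onto the cut $[-u,u]$ of $\kappa$, we find
\[
\int_{\R+i}\frac{e^{2i\omega\lambda}}{\kappa}\,d\lambda
=2\int_{-u}^u\frac{e^{2i\omega\lambda}\,d\lambda}{\sqrt{u^2-\lambda^2}}=2\pi J_0(2\omega u).
\]
Substitution in (\ref{half}) gives
\begin{equation}\label{bessel}
(a,b)=uJ_0(2\omega u)\,(1,-1)+O\bigl(e^{2|\omega|}|x|^{-1/4}\bigr).
\end{equation}
By the symmetry $b(\omega)=-a(-\omega)$, this holds for all real $\omega$.

\subsection*{Uniqueness}

For a solution of (\ref{ab}), the function $F=|a|^2+|b|^2$ satisfies $F''\ge F$ for $x\ge|\omega|+1$. A nonzero solution with $a=b=0$ at $x=|\omega|+1$ therefore grows at least exponentially. So the solutions of at most polynomial growth at $+\infty$ form a space of dimension at most two.

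By (\ref{jost}), this space contains the integral of $\psi_+^2e^{2i\omega\lambda}$ over $\R+i$. That integral corresponds to the cycle $\Gamma$ with $c_1=1$, $c_3=-1$ and all other coefficients zero. It remains to show that it does not have polynomial growth at $-\infty$.

Let $\tilde\Gamma$ have $\tilde c_2=1$, $\tilde c_5=-1$ and all other coefficients zero. It corresponds to the integral of $\chi^2e^{-2i\omega\lambda}$ over the imaginary axis. Formula (\ref{Wformula}) gives
\[
W(\Gamma,\tilde\Gamma)=\frac{\pi i}2(1-1+1)\ne0 .
\]
For $\lambda=i\eta$ with $\eta>0$, the function $\tau$ is real, and $\rho_L=(1-\tau)/(1+\tau)$ is positive near $-\infty$. It stays in $(0,1)$, since $|\rho_L|<1$ and $\rho_L'=u>0$ at any zero. Hence $\tau>0$, and (\ref{tau}) gives
\[
|\chi(i\eta,x)|\le\sqrt2\,|\chi(i\eta,0)|\,e^{-\int_x^0u},\qquad x\le0 .
\]
By (\ref{conj}) the same holds for $\eta<0$. Thus the solution defined by $\tilde\Gamma$ and its derivative decay at $-\infty$ faster than any power. If the solution defined by $\Gamma$ had polynomial growth, so would its derivative by (\ref{ab}), and $W$ would vanish. This contradiction completes the proof of the following theorem.

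\begin{theorem}\label{thConn}
Let $u$ be the Hastings--McLeod solution and $\omega\in\R$. The solutions of (\ref{BdG}) with at most polynomial growth on $\R$ are exactly the multiples of the pair $(V,Y)$ defined by (\ref{mode}). As $x\to+\infty$,
\[
\binom VY=\binom{\Ai(x-\omega)-\Ai(x+\omega)}{\Ai(x-\omega)+\Ai(x+\omega)}+O(e^{-x^{3/2}}).
\]
As $x\to-\infty$, locally uniformly in $\omega$,
\[
V=O(|x|^{-1/4}),\qquad Y=2u\,J_0(2\omega u)+O(|x|^{-1/4}).
\]
In particular, for $\omega>0$ and $\varrho=\sqrt{-2x}\to\infty$,
\[
Y=\sqrt{\frac{2\varrho}{\pi\omega}}\,\cos\Bigl(\omega\varrho-\frac\pi4+\delta(\omega)\Bigr)+O(\varrho^{-1/2})
\qquad\text{with}\quad\delta(\omega)=0 .
\]
\end{theorem}

\section{Variation of the Stokes coefficient and completeness}\label{secVar}

Let $v,y\in C_c^\infty(\R)$ be real, and put $\varphi=v+iy$. Define
\[
T(\lambda)=T[\varphi](\lambda)=\frac1{2i}\int_\R(\varphi\chi_2^2-\bar\varphi\chi_1^2)\,dx,\qquad
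P(\omega)=\int_\R vY\,dx,\quad Q(\omega)=\int_\R yV\,dx .
\]
The function $T$ is a variation of the Stokes coefficient. Indeed, perturb $(q,r)$ in $U$ by $(\varphi,\bar\varphi)$. To the right of the support of $\varphi$, the solution decaying at $-\infty$ is then proportional to $\psi_-+(1+\delta s_1)\psi_+$, where $\delta s_1=-2iT(\lambda)$ to first order. We shall recover $\varphi$ from $T$.

\subsection*{Inversion formula}

Write the first line of (\ref{sym}) as $m_x=\mathcal Um$. For a compactly supported triple $e(x)$ put
\[
\mathcal G_\pm e=\psi_\pm^2\int_{-\infty}^x\langle e,\chi^2\rangle
-\chi^2\int_x^\infty\langle e,\psi_\pm^2\rangle
+2\chi\psi_\pm\int_x^\infty\langle e,\chi\psi_\pm\rangle .
\]
By (\ref{form}), $\mathcal G_\pm$ is a right inverse of $\partial_x-\mathcal U$. It is also a left inverse on compactly supported triples.

Take $e=(\varphi,-\bar\varphi,0)$. The difference $\mathcal G_+e-\mathcal G_-e$ solves the homogeneous equation. To the right of the support it equals $2iT(\psi_+^2-\psi_-^2)$, so it does so everywhere. For the first components $F_\pm$ of $\mathcal G_\pm e$, which are entire in $\lambda$, this means
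\begin{equation}\label{jump}
F_+-F_-=2iT\,(f_+-f_-).
\end{equation}

Fix a compact interval containing $x$ and the support of $\varphi$. On it, $|\psi_\pm|\le C|e^{\pm i\Omega}|$ and $|\chi|\le C|e^{\mp i\Omega}|$ for $\pm\Im\lambda\ge0$. So $\mathcal G_\pm$ is bounded in the supremum norm, uniformly in that half-plane. For test functions $\alpha,\beta$, apply the left-inverse property to $(\alpha,-\beta,0)$:
\[
2i\lambda\,\mathcal G_\pm(\alpha,\beta,0)=(\alpha,-\beta,0)-\mathcal G_\pm(\alpha',-\beta',0)+\mathcal G_\pm\bigl(0,0,u(\alpha-\beta)\bigr).
\]
The right side is bounded, so $\mathcal G_\pm(\alpha,\beta,0)=O(\lambda^{-1})$. The same estimate then applies to the second term on the right. In the first component of the third term, each summand contains a factor $\psi_{+,1}$ (upper sign) or $\chi_1$ (lower sign). By (\ref{asy}) this factor gains $O(\lambda^{-1})$ on each nonreal ray of the half-plane.

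Thus $2i\lambda F_\pm$ is bounded in $\pm\Im\lambda\ge0$ and tends to $\varphi$ along each nonreal ray. Cauchy's theorem and dominated convergence on semicircles give $\int_{-R}^RF_\pm\,d\lambda\to\mp\pi\varphi/2$. By (\ref{jump}),
\begin{equation}\label{inv}
\varphi(x)=\frac{2i}{\pi}\lim_{R\to\infty}\int_{-R}^RT(\lambda)\,(f_--f_+)(\lambda,x)\,d\lambda .
\end{equation}

\subsection*{Expansion in the modes}

Taking $\eta=(1+|\omega|)^{-1}$ in (\ref{mode}), we get
\begin{equation}\label{poly}
|\partial_\omega^na|\le C_n(1+|\omega|)^{(n+1)/2},\qquad\text{locally uniformly in }x .
\end{equation}
Equations (\ref{BdG}) give
\begin{equation}\label{inter}
\omega P=\int(L_+v)V\,dx,\qquad \omega Q=\int(L_-y)Y\,dx .
\end{equation}
Iterating (\ref{inter}) and using (\ref{poly}), we see that $P$ and $Q$ are Schwartz functions.

Let $\hat F(\omega)=\int_\R Fe^{2i\omega\lambda}d\lambda$, understood in the sense of distributions. The functions $f_\pm,g_\pm$ are bounded and holomorphic between $\R$ and $\R\pm i$, and they are square integrable on $\R\pm i$ by (\ref{fpm}). Their transforms are therefore the locally integrable functions (\ref{half}). Since $\chi^2=\chi\psi_++\chi\psi_-$, we obtain
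\[
\hat f_--\hat f_+=\pi a,\qquad \widehat{\chi_1^2}=\pi a\sgn\omega,\qquad \widehat{\chi_2^2}=\pi b\sgn\omega ,
\]
and hence
\begin{equation}\label{That}
\hat T=\frac{i\pi}{2}\,(P-iQ)\sgn\omega .
\end{equation}

The limit in (\ref{inv}) equals the limit, as $\varepsilon\to0$, of the integral over $\R$ with the extra factor $e^{-\varepsilon\lambda^2}$. Apply Parseval's identity to that integral. We may pass to the limit because $\hat T$ decays rapidly and $a$ obeys (\ref{poly}). This gives $\varphi=\int_\R(P+iQ)\,a\sgn\omega\,d\omega$. Here $P$ is even and $Q$ is odd, so
\begin{equation}\label{expan}
v=\int_0^\infty PV\,d\omega,\qquad y=\int_0^\infty QY\,d\omega .
\end{equation}
Pair these formulas with $L_+v$ and $L_-y$, and use (\ref{inter}):
\begin{equation}\label{energy}
\|\varphi\|_{\mathcal H}^2:=\int_\R(vL_+v+yL_-y)\,dx=\int_0^\infty\omega\,(P^2+Q^2)\,d\omega .
\end{equation}
Let $\mathcal H$ be the real Hilbert space obtained by completion in this norm. Then $\mathcal F\varphi=P-iQ$ extends to an isometry of $\mathcal H$ into the complex-valued functions in $L^2(\R_+,\omega\,d\omega)$.

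\subsection*{The isometry is onto}

For real $\vartheta\in C_c^\infty(\R)$ put $\varphi_\vartheta(x)=\int\vartheta(\mu)\chi_1^2(\mu,x)\,d\mu$. By (\ref{jost}), (\ref{left}) and (\ref{sym}), this is a Schwartz function, and so it defines an element of $\mathcal H$. Its complex conjugate is $\int\vartheta\chi_2^2\,d\mu$.

For real $\lambda,\mu$ let $D(x)=\det(\chi(\mu,x),\chi(\lambda,x))$. Then
\[
D'=-i(\mu-\lambda)\bigl(\chi_1(\mu)\chi_2(\lambda)+\chi_2(\mu)\chi_1(\lambda)\bigr).
\]
Multiplying by $D$ and integrating in $x$, we find
\[
T[\varphi_\vartheta](\lambda)=\lim_{x\to+\infty}\int\vartheta(\mu)\frac{D(x)^2}{4(\mu-\lambda)}\,d\mu .
\]
By (\ref{jost}), $D$ differs from $-2i\sin(\Omega(\mu)-\Omega(\lambda))$ by $O(e^{-x})$. Both quantities are $O(x|\mu-\lambda|)$, so one may replace the other in the limit. The Riemann--Lebesgue lemma now gives
\[
T[\varphi_\vartheta](\lambda)=\frac12\,\mathrm{p.v.}\!\int\frac{\vartheta(\mu)}{\lambda-\mu}\,d\mu,
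\qquad\text{that is,}\qquad \widehat{T[\varphi_\vartheta]}=\frac{i\pi}2\,\hat\vartheta\sgn\omega .
\]

Let $\varphi_n$ be smooth cutoffs of $\varphi_\vartheta$ converging to it in the Schwartz topology. By (\ref{That}) and (\ref{energy}), the functions $T[\varphi_n]$ form a Cauchy sequence for the seminorm
\[
\Bigl(\iint\frac{|T(\lambda)-T(\mu)|^2}{|\lambda-\mu|^2}\,d\lambda\,d\mu\Bigr)^{1/2}
=\mathrm{const}\cdot\Bigl(\int|\omega|\,|\hat T|^2d\omega\Bigr)^{1/2}.
\]
They converge pointwise to $T[\varphi_\vartheta]$, hence also in this seminorm by Fatou's lemma. Therefore $\mathcal F\varphi_\vartheta=\hat\vartheta$. Such functions are dense in $L^2(\R_+,\omega\,d\omega)$, so $\mathcal F$ is onto.

\subsection*{The linearized flow}

Let $\mathcal J(v,y)=(L_-y,-L_+v)$, with domain $C_c^\infty$. By (\ref{inter}), $\mathcal F\mathcal J=i\omega\mathcal F$. The functions $\varphi_\vartheta$ lie in the domain of the closure of $\mathcal J$. Multiplication by $e^{i\omega t}$ acts on them by $\vartheta(\mu)\mapsto\vartheta(\mu-t/2)$. A dense subspace of the domain of a generator that is invariant under the unitary group is a core \cite[Theorem VIII.11]{RS}. So the closure of $\mathcal J$ is $\mathcal F^{-1}i\omega\mathcal F$.

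By (\ref{expan}), for initial data in $C_c^\infty$ the flow is
\begin{equation}\label{prop}
\begin{aligned}
v(x,t)&=\int_0^\infty(P\cos\omega t+Q\sin\omega t)\,V\,d\omega,\\
y(x,t)&=\int_0^\infty(Q\cos\omega t-P\sin\omega t)\,Y\,d\omega .
\end{aligned}
\end{equation}
The amplitudes are Schwartz functions of $\omega$, so the behavior as $t\to\infty$ is found by integration by parts. From (\ref{sym}), $(f-g)_x=-2i\lambda(f+g)$, whence $V_\omega=-Y_x$. At $\omega=0$ we thus have
\[
Y=2u,\qquad V=0,\qquad V_\omega=-2u',\qquad Q=0,\qquad P=2\int u\,v(x,0)\,dx .
\]
These values give the boundary terms, and with them the last assertion of the following theorem.

\begin{theorem}\label{thCompl}
Let $u$ be the Hastings--McLeod solution. The modes $(V,Y)$ with $\omega>0$ are complete: (\ref{expan}) holds for all test functions, that is,
\[
\int_0^\infty V(\omega,x)\,Y(\omega,x')\,d\omega=\delta(x-x').
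\]
The map $\mathcal F$ is an isometry of the energy space $\mathcal H$ onto $L^2(\R_+,\omega\,d\omega)$. The generator of (\ref{flow}) is essentially skew-adjoint on $C_c^\infty$, and $\mathcal F$ turns it into multiplication by $i\omega$. In particular, its spectrum is purely absolutely continuous.

For initial data in $C_c^\infty$ the solution is (\ref{prop}). With $M=\int u\,v(x,0)\,dx$, as $t\to\infty$,
\[
v=\frac{4Mu'(x)}{t^2}+O(t^{-3}),\qquad y=-\frac{4Mu(x)}{t}+O(t^{-2}),
\]
locally uniformly in $x$.
\end{theorem}

\section{Conclusion}

Integrals of squared solutions of the auxiliary system solve the whole spectral problem (\ref{BdG}), of which the linearized Painlev\'e-2 equation is the zero-frequency part. Their Wronskians are intersection numbers of the paths, so linear independence can be read off from the Stokes coefficients. For the Hastings--McLeod transcendent the integrals give a complete set of modes, an explicit linearized flow, and a proof that the reflection phase shift is zero. The time-dependent results concern the linearized equation only; nonlinear stability of the condensate edge is not addressed here.

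\end{document}
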